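\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Six Fourth Powers and the Coble Quartic]{Sums of Six Fourth Powers and the \\ Restriction Map to the Coble Quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huh's theorem that, on any smooth plane quartic, a general bundle of rank 2 with canonical determinant is the restriction of a stable bundle on the plane with Chern classes $(1,4)$. The bundle on the plane is obtained by writing an extension class as a sum of six fourth powers.
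\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset \PP_2$ be a smooth complex quartic curve, so that $K_C=\Oo_C(1)$. Every non-hyperelliptic curve of genus 3 is of this form. We write $SU_C(2,K_C)$ for the moduli space of semistable bundles on $C$ of rank 2 and determinant $K_C$. Narasimhan and Ramanan \cite{NR} identified it with Coble's quartic hypersurface in $\PP_7$ \cite{Co}.

Stable sheaves of rank 2 on $\PP_2$ with Chern classes $(1,4)$ are parametrized by an irreducible variety $\overline{M}(1,4)$. Restriction to $C$ defines a rational map
\begin{equation}
\Phi_4:\overline{M}(1,4)\dashrightarrow SU_C(2,K_C),\qquad F\mapsto F|_C,
\end{equation}
which is regular at every vector bundle whose restriction is semistable. Huh \cite[Theorem 3.3]{Huh} proved that $\Phi_4$ is dominant. His proof, the only one we know of, maps $C$ to the Grassmannian $Gr(5,2)$ and shows that this map extends to $\PP_2$. It relies on the Nagata--Severi theorem, on a study of the secant variety of $Gr(2,7)$, on a degree count for projections from the vertices of Pl\"ucker quadrics, and on the classification of uniform bundles of rank 3.

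In this note we deduce the theorem, for every $C$, from Serre duality and B\'ezout's theorem. Each bundle $E$ in $SU_C(2,K_C)$ is an extension of $\Oo_C(2)$ by $\Oo_C(-1)$, and the extension class is a linear form on the space of ternary quartics. In Section 2 we show that a general class is a sum of evaluations at six points outside $C$. In Section 3 we show that, if $Z$ is this set of points, the extension lifts to an extension of $\Ii_Z(2)$ by $\Oo_{\PP_2}(-1)$. Its middle term is the required bundle. No result of \cite{Huh} is assumed.

The individual tools are classical, and our contribution is to combine them. Lemma \ref{onto} is the standard argument of Serre and Atiyah \cite{At}, whose first step also occurs in \cite[Lemma 2.1]{Huh}. It has long been known that a general ternary quartic is a sum of six fourth powers; see \cite{BO} for the history and \cite{Mu} for the variety of such decompositions. We need this fact inside a prescribed hyperplane, and we prove it in Lemma \ref{six} by the tangent space computation of Lasker and Terracini \cite[\S 2]{BO}. The bundles on the plane come from Serre's construction, and we check local freeness by the usual double dual argument \cite[\S 3]{La}. Lemma \ref{lift} is an analogue, for points outside the curve, of the criterion of Lange and Narasimhan \cite{LN} relating line subbundles of an extension to secant spaces through its class.

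Restriction to plane curves of large degree is studied by Kopper \cite{Ko}, who shows that the restriction map is then generically finite onto its image. General facts on the two moduli spaces can be found in \cite{LP}.

\section{Writing Extension Classes as Sums of Fourth Powers}

Put $\Oo=\Oo_{\PP_2}$, let $S_4=H^0(\Oo(4))$ be the space of quartic forms on $\CC^3$, and let $f\in S_4$ be an equation of $C$. Ext groups without a subscript are taken on $\PP_2$, and the topology is the Zariski topology.

An element $e$ of the vector space $H=\Ext^1_C(\Oo_C(2),\Oo_C(-1))$ defines an extension
\begin{equation}\label{curve}
0\rightarrow \Oo_C(-1)\rightarrow E_e\rightarrow \Oo_C(2)\rightarrow 0
\end{equation}
with $\det E_e=K_C$. These bundles form a family over $H$. Hence the set $H^{ss}\subset H$ on which $E_e$ is semistable is open, and $e\mapsto [E_e]$ is a morphism
$$\pi:H^{ss}\rightarrow SU_C(2,K_C).$$

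\begin{lemma}\label{onto}
The morphism $\pi$ is surjective.
\end{lemma}

\begin{proof}
Let $E$ be semistable of rank 2 and determinant $K_C$. Its slope is 2, so for every $p\in C$ we have
$$H^1(E\otimes K_C(-p))^*\simeq\Hom(E,\Oo_C(p))=0.$$
Thus the sections of $E(1)=E\otimes K_C$ vanishing at $p$ form a subspace of codimension 2. As $p$ moves on a curve, these subspaces cannot cover $H^0(E(1))$, so some section vanishes nowhere. It gives a subbundle $\Oo_C(-1)\subset E$, and the quotient is $\Oo_C(2)$ because $\det E=\Oo_C(1)$.
\end{proof}

Pull-back along $\Oo(2)\rightarrow\Oo_C(2)$ identifies $H$ with $\Ext^1(\Oo(2),\Oo_C(-1))$, both spaces being $H^1(\Oo_C(-3))$. Applying $\Hom(\Oo(2),-)$ to
\begin{equation}\label{structure}
0\rightarrow \Oo(-5)\xrightarrow{\ f\ }\Oo(-1)\rightarrow \Oo_C(-1)\rightarrow 0
\end{equation}
and using $H^1(\Oo(-3))=0$, we get an exact sequence
$$0\rightarrow H\rightarrow H^2(\Oo(-7))\xrightarrow{\ f\ }H^2(\Oo(-3)).$$
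Under Serre duality the last arrow is the map $S_4^*\rightarrow\CC$ given by evaluation at $f$. From now on we therefore identify
\begin{equation}\label{hyperplane}
H=\{e\in S_4^* \mid e(f)=0\}.
\end{equation}

Let $\Omega\subset(\CC^3\setminus\{0\})^6$ be the nonempty open set of all $v=(v_1,\dots,v_6)$ such that the points $p_i=[v_i]$ lie outside $C$, no three of them are collinear, and no conic contains all six. Define
$$\sigma:\Omega\rightarrow S_4^*,\qquad \sigma(v)(g)=g(v_1)+\dots+g(v_6).$$
If $S_4^*$ is viewed as $\operatorname{Sym}^4\CC^3$, then $\sigma(v)=v_1^4+\dots+v_6^4$.

Given $v\in\Omega$, let $q_i$ be a nonzero quadratic form vanishing at the five points $p_j$ with $j\neq i$. By the definition of $\Omega$, the form $q_i$ is irreducible and $q_i(v_i)\neq 0$. In particular, no two of the $q_i$ are proportional.

\begin{lemma}\label{six}
The set $\sigma(\Omega)\cap H$ is open and nonempty in $H$.
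\end{lemma}

\begin{proof}
The differential of $\sigma$ at $v\in\Omega$ sends $(w_1,\dots,w_6)$ to the linear form $g\mapsto\sum_i dg_{v_i}(w_i)$. Suppose that it is not surjective. Then some nonzero $g\in S_4$ satisfies $dg_{v_i}=0$ for all $i$, that is, $g$ vanishes to order at least 2 at each $p_i$. Each conic $q_i=0$ contains five of these points and $2\cdot 5>2\cdot 4$, so $q_i$ divides $g$ by B\'ezout's theorem. This is absurd, since a quartic cannot have six distinct irreducible factors. Hence $\sigma$ is a smooth morphism, and $\sigma(\Omega)$ is open in $S_4^*$.

Now take any $v\in\Omega$ and rescale the vectors so that $f(v_i)=(-1)^i$. Then $v$ still lies in $\Omega$ and $\sigma(v)(f)=0$, so $\sigma(v)\in H$.
\end{proof}

\section{Lifting Extensions to the Projective Plane}

Let $Z\subset\PP_2\setminus C$ be a finite set, possibly empty. Since $\Ii_Z=\Oo$ near $C$, every extension
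\begin{equation}\label{plane}
0\rightarrow \Oo(-1)\rightarrow F\rightarrow \Ii_Z(2)\rightarrow 0
\end{equation}
restricts on $C$ to an extension of the form (\ref{curve}).

\begin{lemma}\label{lift}
A class $e\in H$ is the restriction of an extension \textup{(\ref{plane})} if and only if $e(g)=0$ for every quartic $g$ vanishing on $Z$.
\end{lemma}

\begin{proof}
Apply $\Hom(A,-)$ to (\ref{structure}) for $A=\Oo(2)$ and for its subsheaf $A=\Ii_Z(2)$. The Serre duality $\Ext^2(A,\Oo(-5))\simeq H^0(A(2))^*$ is functorial in $A$, so we obtain a commutative diagram
$$
\begin{CD}
 @. H @>>> S_4^*\\
@. @VV{\alpha}V @VVV\\
\Ext^1(\Ii_Z(2),\Oo(-1)) @>{\beta}>> \Ext^1(\Ii_Z(2),\Oo_C(-1)) @>>> H^0(\Ii_Z(4))^*.
\end{CD}
$$
The bottom row is exact, the top arrow is the inclusion (\ref{hyperplane}), and the right vertical arrow restricts linear forms. The map $\alpha$ is an isomorphism, because $Z\cap C=\emptyset$ gives $\Ext^i(\Oo_Z,\Oo_C(-1))=0$ for all $i$. So $e$ lies in the image of $\alpha^{-1}\beta$ exactly when it vanishes on $H^0(\Ii_Z(4))$.

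It remains to see that $\alpha^{-1}\beta$ is restriction to $C$. The map $F\rightarrow F|_C$ gives a morphism from the sequence (\ref{plane}) to its restriction. Hence the push-out of the former along $\Oo(-1)\rightarrow\Oo_C(-1)$ is the pull-back of the latter along $\Ii_Z(2)\rightarrow\Oo_C(2)$. This says that $\beta[F]=\alpha[F|_C]$.
\end{proof}

\begin{lemma}\label{stable}
For every $e\in\sigma(\Omega)\cap H$ there is a stable vector bundle $F$ on $\PP_2$ with Chern classes $(1,4)$ such that $F|_C\simeq E_e$.
\end{lemma}

\begin{proof}
Write $e=\sigma(v)$ and $Z=\{p_1,\dots,p_6\}$. Then $e$ kills every quartic vanishing on $Z$, so Lemma \ref{lift} gives an extension (\ref{plane}) restricting to $e$. The sheaf $F$ is torsion free. If $h$ is the class of a line, its total Chern class is
$$c(F)=(1-h)(1+2h+6h^2)=1+h+4h^2.$$

The double dual $F^{**}$ is a vector bundle which agrees with $F$ outside $Z$. The zero scheme $Z'$ of $\Oo(-1)\rightarrow F^{**}$ is therefore finite, and the Koszul complex shows that the cokernel of this map is $\Ii_{Z'}(2)$. This cokernel contains $F/\Oo(-1)=\Ii_Z(2)$, so $Z'\subset Z$, and the extension with middle term $F^{**}$ also restricts to $e$. If some $p_i$ were not in $Z'$, the quartic $q_i^2$ would vanish on $Z'$, whereas
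$$e(q_i^2)=q_i(v_i)^2\neq 0.$$
This would contradict Lemma \ref{lift}. Hence $Z'=Z$, and $F=F^{**}$ is a vector bundle.

Finally, $Z$ is not contained in a line, so (\ref{plane}) gives $H^0(F(-1))=0$. Thus $F$ contains no $\Oo(a)$ with $a\geq 1$. Since its slope is $1/2$, it is stable.
\end{proof}

Huh's theorem now follows.

\begin{theorem}
For every smooth plane quartic $C$, a general point of $SU_C(2,K_C)$ is the restriction of a stable vector bundle on $\PP_2$ with Chern classes $(1,4)$. In particular,
$$\Phi_4:\overline{M}(1,4)\dashrightarrow SU_C(2,K_C)$$
is dominant.
\end{theorem}

\begin{proof}
By Lemmas \ref{onto} and \ref{six}, both $H^{ss}$ and $\sigma(\Omega)\cap H$ are nonempty open subsets of the vector space $H$. Their intersection $U$ is thus open and dense in $H^{ss}$. As $\pi$ is surjective, the constructible set $\pi(U)$ is dense in $SU_C(2,K_C)$, and so contains a dense open set. By Lemma \ref{stable}, each point of $\pi(U)$ equals $\Phi_4(F)$ for a vector bundle $F\in\overline{M}(1,4)$ with semistable restriction to $C$.
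\end{proof}

\begin{remark}
The map to the Grassmannian around which \cite{Huh} is built can be recovered from $F$. The six points of $Z$ impose independent conditions on conics, so $\Ii_Z$ is 3-regular. Hence $\Ii_Z(3)$ is globally generated and $h^0(\Ii_Z(3))=4$. By (\ref{plane}), the bundle $F(1)$ is globally generated and $h^0(F(1))=5$, so it defines a morphism from $\PP_2$ to the Grassmannian $Gr(5,2)$ of 2-dimensional quotients of $\CC^5$. Restricting to $C$, we see that five sections generate a general bundle of rank 2 and determinant $3K_C$, which is \cite[Corollary 2.6]{Huh}.
\end{remark}

\end{document}
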